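\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\HH}{\mathfrak H}
\newcommand{\NN}{\mathfrak N}
\newcommand{\XX}{\mathfrak X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\bC}{\mathbb C}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
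\numberwithin{equation}{section}

\begin{document}
\title[The regularity threshold for Weyl's law]
{Spectra of proper extensions of an elliptic operator and the sharp regularity threshold for Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the minimal operator of a formally self-adjoint second order elliptic expression on a compact manifold with boundary of dimension $d\ge2$. We consider all proper extensions of $A$ with non-empty resolvent set and with domain in the Sobolev space $H^s$. The boundary conditions may be non-local and non-self-adjoint.

We prove that $s=2-2/d$ is a sharp threshold. Above it the eigenvalues of every such extension obey Weyl's law. For $0<s\le 2-2/d$ a sequence of complex numbers is the spectrum of such an extension if and only if its counting function is $O(r^{(d-1)/s})$. The same holds, with threshold $2m(1-1/d)$, for constant coefficient expressions of order $2m<2d$. The main step is the construction, at the critical regularity, of a boundary triplet for the dual pair $\{A,A\}$ whose Weyl function is entire and has the infinite-dimensional corner $zI$.
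\end{abstract}

\maketitle

\section{Introduction}
Let $L$ be a formally self-adjoint scalar elliptic differential expression of order $2m$, with positive principal symbol, on a compact manifold $\overline\Omega$ of dimension $d\ge 2$ with smooth boundary. Let $A$ be the minimal operator of $L$ in $L^2(\Omega)$, so that $A^*$ is the maximal one.

Since the work of Vishik \cite{Vi} and Grubb \cite{Gr68}, a general boundary value problem for $L$ is understood as a \emph{proper extension} of $A$, that is, a closed operator $\wt A$ with $A\subset\wt A\subset A^*$. A boundary triplet labels such extensions $A_B$ by boundary operators or relations $B$, and reduces their spectral analysis to the inversion of $B-M(z)$, where $M(\cdot)$ is the Weyl function; see \cite{DM,MM,BMNW}.

Hassi, Malamud and Mogilevskii \cite{HMM} asked, for an abstract simple symmetric operator $A$, how much information is retained by the function
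\begin{equation}\label{1.1}
K^*(B-M(z))^{-1}K
\end{equation}
when $B\neq B^*$. They proved that for boundedly invertible $K$ its values on open sets in both half-planes determine $\{A,A_B\}$ up to unitary equivalence. They also pointed out that an inner description of such functions is missing. For a given $A$, the first thing to describe is the set of poles of \eqref{1.1}, that is, the eigenvalues of $A_B$.

For the Dirichlet problem the number $N(r)$ of eigenvalues in the disc $|z|\le r$ obeys Weyl's law
\begin{equation}\label{weyl}
N(r)\sim c_L\,r^{d/2m},\qquad r\to\infty ,
\end{equation}
where $(2\pi)^dc_L$ is the volume of the part of $T^*\Omega$ on which the principal symbol is at most $1$. General self-adjoint boundary conditions can be treated by variational methods; see \cite{Gr83,Mi}, and see \cite{ABMN,BK} for self-adjoint extensions with prescribed spectral properties. The classical proofs of \eqref{weyl} for non-self-adjoint problems \cite{Ag,Ma} assume resolvent estimates along rays, or that the operator is a relatively compact perturbation of a self-adjoint one. Neither assumption is available for a general proper extension. We study the following problem.

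\emph{Which sequences are the spectra of proper extensions $\wt A$ with $\rho(\wt A)\ne\emptyset$ and $\dom\wt A\subset H^s(\Omega)$? In particular, for which $s$ does \eqref{weyl} hold whatever the boundary conditions are?}

Put
\[
s_*=2m\Big(1-\frac1d\Big).
\]
Suppose that $L$ has order two, or that $L$ has constant coefficients and order $2m<2d$. We prove the following (Theorems \ref{thW} and \ref{thS}).

(i) \emph{If $s>s_*$, then every such extension obeys \eqref{weyl}, and its eigenvalues concentrate along the positive semi-axis.}

(ii) \emph{If $0<s\le s_*$, then a sequence of complex numbers is the sequence of eigenvalues of such an extension if and only if its counting function is $O(r^{(d-1)/s})$.}

Thus for the Laplace--Beltrami operator the spectrum of any problem of regularity greater than $2-2/d$ determines the volume of $\Omega$. At regularity exactly $2-2/d$ the set of possible spectra is the same for all manifolds of dimension $d$.

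Biyarov \cite{Bi1} showed that the spectrum is non-empty for a wide class of well-posed problems for the Laplacian. The preprints \cite{Bi2} and \cite[Theorem 4.1]{Bi3} assert this for all well-posed problems with compact inverse in the disc. Statement (i) confirms the assertion for domains of definition in $H^s$, $s>1$, while (ii) shows that it fails for $s=1$. For the removal of spectrum by abstract rank one perturbations see \cite{BY}.

Statement (ii) is the main part of the paper. It is deduced from a special boundary triplet for the dual pair $\{A,A\}$ (Theorem \ref{thT} and Corollary \ref{corT}). The same triplet describes the germs of the functions \eqref{1.1} when $K$ is an isometry: apart from a normalization they are arbitrary (Corollary \ref{corG}).

The construction borrows two ideas from control theory. One is pole assignment by means of a pair of mutually orthogonal invariant subspaces \cite{Ki,Wo}. The other is the device of Lebeau and Robbiano \cite{LR} of paying for an expensive control by a period of free decay. We store the states of the controller in the space $\ker A^*$. At the spectral scale $R$ about $R^{d/2m}$ states are needed, while $\ker A^*$ contains about $R^{(d-1)/s}$ orthonormal vectors of $H^s$-norm at most $R$. These numbers agree for $s=s_*$.

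\textbf{Notation.} $[\HH_1,\HH_2]$ is the space of bounded operators, $[\HH]=[\HH,\HH]$, and $s_k(\cdot)$ are singular numbers. The norm of $H^s(\Omega)$ is $\|\cdot\|_s$. Eigenvalues are counted with algebraic multiplicity. We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the running parameters, and $a\asymp b$ if also $b\lesssim a$.

\section{Preliminaries}
\subsection{Elliptic operators}
We assume that $\Omega$ is a smooth domain with non-empty boundary in a closed connected Riemannian manifold $\wh\Omega$, and that $L$ is defined, with smooth coefficients and the properties listed above, on all of $\wh\Omega$. A bounded Euclidean domain is regarded as a subset of a flat torus. Let $\wh L$ be the self-adjoint realization of $L$ on $\wh\Omega$ and $E(\cdot)$ its spectral measure. Statements (i) and (ii) are not affected by adding a real constant to $L$, so we assume $\wh L\ge I$. We put $p=d/2m$ and note that
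\[
m\le s_*<2m,\qquad s_*/(d-1)=1/p .
\]

\begin{definition}
We say that the \emph{spectral inequality} holds if
\begin{equation}\label{LR}
\|\phi\|_{L^2(\wh\Omega)}\le e^{Ct}\|\phi\|_{L^2(\wh\Omega\setminus\Omega)},
\qquad \phi\in\ran E([0,t^{2m}]),\quad t\ge1 .
\end{equation}
\end{definition}

For $m=1$ the inequality \eqref{LR} always holds \cite{LR,JL}; the Carleman estimates behind it are insensitive to lower order terms. It also holds for constant coefficient expressions of any order on a torus. Indeed, $\phi$ is then a trigonometric polynomial of degree $O(t)$, and the inequality for the Laplacian applies.

Let $\HH=L^2(\Omega)$, $\dom A=H^{2m}_0(\Omega)$, and
\[
\cD=\ran A,\qquad \NN=\ker A^*=\HH\ominus\cD,\qquad \NN^s=\NN\cap H^s(\Omega).
\]
Let $P$ be the orthoprojector onto $\NN$ and let $G$ be the inverse of the Dirichlet realization. Thus $0<G\le I$ and $\ran G=\cV:=H^{2m}\cap H_0^m$. We use the following standard facts \cite{Ag,LM,Gr68}.

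(E1) $G$ maps $H^k$ into $H^{k+2m}$, $k\geq 0$. On $\cV$ one has $\|Lv\|\asymp\|v\|_{2m}$ and $(Lv,v)\asymp\|v\|_m^2$. The eigenvalues of $G^{-1}$ obey \eqref{weyl}.

(E2) $Pu=u-Lv$, where $v\in H_0^{2m}$ solves $L^2v=Lu$. For $v\in H_0^{2m}$ one has $\|v\|_{4m-k}\lesssim\|L^2v\|_{-k}$, $k=0,m,2m$. In particular, $P$ is bounded in $H^s$ for $0\le s\le2m$.

(E3) For $s\ge0$ the Dirichlet traces map $\NN^s$ isomorphically onto the space $\prod_{k<m}H^{s-k-1/2}(\partial\Omega)$. Hence there is a positive self-adjoint operator $\Lambda$ in $\NN$ with discrete spectrum, whose $k$-th eigenvalue is $\asymp k^{1/(d-1)}$, such that $\dom\Lambda^s=\NN^s$ and $\|\Lambda^sh\|\asymp\|h\|_s$ for $0\le s\le 2m$.

\subsection{Proper extensions and the Weyl function}
With respect to $\HH=\cD\oplus\NN$ write
\begin{equation}\label{block}
G=\begin{pmatrix}D&F\\F^*&X_0\end{pmatrix},\qquad
T_X=\begin{pmatrix}D&F\\F^*&X\end{pmatrix},\quad X\in[\NN].
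\end{equation}
The operator $D$ is compact, $0<D\le I$, and $D^{-1}$ is the reduced Krein extension of $A$; cf.\ \cite{Gr83}. Since $A^*T_X=I$ and $T_XA\subset I$, each $T_X$ is the inverse of a proper extension.

The mappings $\Gamma_0f=PA^*f$ and $\Gamma_1f=GA^*f-f$ form a boundary triplet for $A^*$ with boundary space $\NN$. Its Weyl function, defined by $\Gamma_1=M(z)\Gamma_0$ on $\ker(A^*-z)$, is
\begin{equation}\label{M}
M(z)=Q(z)-z^{-1}I,\qquad Q(z)=X_0+zF^*(I-zD)^{-1}F .
\end{equation}
The extension $A_B=A^*\!\upharpoonright\ker(\Gamma_1-B\Gamma_0)$ with $B=X_0-X$ equals $T_X^{-1}$, and the Schur complement formula gives, for small $z\neq0$,
\begin{equation}\label{schur}
(B-M(z))^{-1}=zP(I-zT_X)^{-1}\!\upharpoonright\NN .
\end{equation}

\section{Weyl's law for proper extensions}
\subsection{Basic lemma}
For self-adjoint perturbations the next lemma is the classical theorem of Weyl and Ky Fan. For $p>1$ it can also be deduced from the theory of Volterra operators \cite{GK2}. Our proof uses limit sets of subharmonic functions (cf.\ \cite{Az}) and the regularized determinants $\det_q$ of \cite[Chapter IV]{GK1}. In this lemma $G$ and $p$ are arbitrary.

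\begin{lemma}\label{basic}
Let $p>1/2$, let $G\ge0$ be a compact operator having $(c+o(1))r^p$ eigenvalues in $[1/r,\infty)$, and let $T=G+Y$ with $s_k(Y)=o(k^{-1/p})$. Let $z_k$ be the reciprocals of the non-zero eigenvalues of $T$. Then, as $r\to\infty$, the measures $\mu_r=r^{-p}\sum_k\delta_{z_k/r}$ converge vaguely in $\bC$ to the measure $\mu^0=cp\,x^{p-1}dx$ on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\mu_r^0\to\mu^0$ be the corresponding measures for $G$. By Weyl's inequalities, $\mu_r$ and $\mu_r^0$ give mass at most $C\varrho^p$ to every disc $|z|\le\varrho$. It suffices to show that any vague limit $\mu$ of a sequence of the $\mu_r$ equals $\mu^0$.

Fix an integer $q>p$ and a continuous function $\eta$ equal to $0$ near $0$ and to $1$ near $\infty$. Put
\[
u[\mu](z)=\int\Big(\log\Big|1-\frac z\zeta\Big|+\eta(\zeta)\re\sum_{0<k<q}\frac{z^k}{k\zeta^k}\Big)d\mu(\zeta).
\]
The bound on the masses implies that $u[\mu_r]\to u[\mu]$ and $u[\mu^0_r]\to u[\mu^0]$ as distributions. Let $\mathcal P$ be the space of polynomials of degree less than $q$ that vanish at $0$. Then $r^pu[\mu_r](z)=\log|\det_q(I-zrT)|$ modulo $\re\mathcal P$, and likewise for $G$.

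Let $n=\lceil r^p\rceil$. Write $rG=G'+G''$ and $rY=Y'+Y''$, where $G'$ and $Y'$ consist of the first $n$ terms of the Schmidt expansions. Then
\[
\|Y''\|\to0,\qquad \|Y''\|_{\mathfrak S_q}^q=o(n),\qquad \|G''\|_{\mathfrak S_q}^q=O(n),
\]
and $\sum_k\log(1+Cs_k(Y'))=o(n)$ for every $C$. For $0\le\theta\le1$ put $E_\theta=G''+\theta Y''$ and $G_\theta=G'+E_\theta$. Let $z$ range over a compact subset of $\bC\setminus[0,\infty)$. For large $r$ the inverses of $I-zE_\theta$ and $I-zG_\theta$ are then uniformly bounded. The function
\[
\Delta_\theta(z)=\det{}_q(I-zE_\theta)\,\det\big(I-zG'(I-zE_\theta)^{-1}\big)
\]
equals $\det_q(I-zG_\theta)$ up to a factor from $\exp\mathcal P$. The derivative $\partial_\theta\log\Delta_\theta$ is
\[
-z\tr Y''\Big[(zE_\theta)^{q-1}(I-zE_\theta)^{-1}+(I-zG_\theta)^{-1}-(I-zE_\theta)^{-1}\Big].
\]
It is $o(n)$, by H\"older's inequality and because the difference of the last two terms has rank at most $n$. Further, up to a factor from $\exp\mathcal P$,
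\[
\det{}_q(I-zrT)=\Delta_1(z)\det\big(I-zY'(I-zG_1)^{-1}\big),
\]
and the last determinant has modulus at most $e^{o(n)}$. Hence there are $h_r\in\mathcal P$ such that, locally uniformly in $\bC\setminus[0,\infty)$,
\[
u[\mu_r]-u[\mu_r^0]\le\re h_r+o(1).
\]
The $h_r$ are bounded. Otherwise normalization would give $0\ne h\in\mathcal P$ with $\re h\ge0$ everywhere. Passing to a subsequence, we find $h\in\mathcal P$ such that $w=u[\mu]-u[\mu^0]-\re h$ is non-positive in $\bC\setminus[0,\infty)$. It is subharmonic there.

By Jensen's formula the mean of $w$ over $|z|=\varrho$ is at least $-c\varrho^p/p$. Suppose that $w\not\equiv0$ in the slit plane. Then $w(\zeta^2)$ is a negative subharmonic function in the upper half-plane. Comparison with a Green function gives $w(\zeta^2)\le-c'\im\zeta$ near $0$, with $c'>0$. So the mean is at most $-c''\varrho^{1/2}$ for small $\varrho$, which contradicts $p>1/2$. Therefore $w=0$ a.e., and applying the Laplacian gives $\mu=\mu^0$.
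\end{proof}

\subsection{Restrictions on the spectrum}
\begin{theorem}\label{thW}
Let $\wt A$ be a proper extension of $A$ with $\rho(\wt A)\ne\emptyset$ and $\dom\wt A\subset H^s(\Omega)$, $s>0$. Then $\wt A$ has compact resolvent, and:

{\rm(i)} if $s>s_*$ and $d>m$, then \eqref{weyl} holds, and for each $\theta>0$ only $o(r^p)$ eigenvalues in $|z|\le r$ lie outside the angle $|\arg z|<\theta$;

{\rm(ii)} if $s\le s_*$, then $N(r)=O(r^{(d-1)/s})$.
\end{theorem}

\begin{proof}
We may assume $s\le2m$. By the closed graph theorem the resolvent is bounded into $H^s$, hence compact. After adding a positive constant to $L$ we have $0\in\rho(\wt A)$. The operator $Y=\wt A^{-1}-G$ is bounded from $\HH$ to $\NN^s$, so $s_k(Y)=O(k^{-s/(d-1)})$ by (E3). If $s>s_*$, this is $o(k^{-1/p})$, and Lemma \ref{basic} gives (i). If $s\le s_*$, then $s_k(\wt A^{-1})=O(k^{-s/(d-1)})$, and Weyl's inequalities give (ii).
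\end{proof}

\section{Estimates for the Weyl function and the Krein extension}
\subsection{The Weyl function in Sobolev spaces}
Put $\eps=1/(4md)$.

\begin{lemma}\label{lemQ}
For non-real $z$ with $|z|\ge1/8$, and $\varkappa=|z|/|\im z|$, one has
\[
\|Q(z)h\|_{s_*}\lesssim\varkappa^{m+1}|z|^{-2\eps}\|h\|,\qquad h\in\NN .
\]
\end{lemma}

\begin{proof}
Let $t=|z|^{1/2m}$. Since $s_*=\frac2d\,m+(1-\frac2d)2m$, it suffices by interpolation to prove
\begin{equation}\label{two}
\|Q(z)h\|_m\lesssim\varkappa t^{-1/2}\|h\|,\qquad \|Q(z)h\|_{2m}\lesssim\varkappa^{m+1}\|h\| .
\end{equation}
Put $x=(I-zD)^{-1}Fh$ and $u=G(h+zx)$. Then $(I-P)u=x$ and $Pu=Q(z)h$. Moreover, $u-Gh\in H_0^{2m}$, and $(L-z)u=h-zPu\in\NN$, so that $(L^2-zL)u=0$.

On $\cV$ consider the form and the norm
\[
a(v,\phi)=(Lv,L\phi)-z(Lv,\phi),\qquad \tn v=\|v\|_{2m}+t^m\|v\|_m .
\]
By (E1) the form is uniformly bounded in this norm, and $\tn v^2\lesssim\varkappa|a(v,v)|$. Consequently, if $v,v_0\in\cV$ and $v-v_0\in H_0^{2m}$, then
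\begin{equation}\label{cea}
\tn v\lesssim\varkappa\Big(\tn{v_0}+\sup_{\phi\in H_0^{2m}}\frac{|a(v,\phi)|}{\tn\phi}\Big).
\end{equation}
For $v=u$ the supremum vanishes.

Take $v_0=\chi_tGh$, where $\chi_t$ is a standard cut-off equal to $1$ near $\partial\Omega$ and supported in a boundary layer of width $\asymp1/t$. Since $Gh\in\cV$, its derivatives of order $k<2m$ have $L^2$-norm $\lesssim t^{-1/2-\max(m-k,0)}\|h\|$ in this layer. Hence $\tn{v_0}\lesssim t^{m-1/2}\|h\|$, and the first estimate in \eqref{two} follows from \eqref{cea} and (E2).

For the second estimate we split $h$ by the spectral projections of $\Lambda$. Let first $h$ lie in the spectral subspace of $(t,\infty)$. By (E1)--(E3),
\[
\|Gh\|_m^2\asymp(PGh,h)\lesssim\|h\|\,\|\Lambda^{-2m}h\|\le t^{-2m}\|h\|^2 .
\]
So \eqref{cea} with $v_0=Gh$ gives $\|Pu\|_{2m}\lesssim\|u\|_{2m}\lesssim\varkappa\|h\|$.

Now let $h$ lie in the spectral subspace of $[0,t]$. Then $\|h\|_m\lesssim t^m\|h\|$ and $u\in H^{3m}$. Choose finitely many smooth vector fields on $\overline\Omega$ that are tangent to $\partial\Omega$ and span its tangent spaces. Denote their products by $Y_I$, and put $\|v\|_{k,m}=\sum_{|I|\le m}\|Y_Iv\|_k$. The $Y_I$ preserve the vanishing of traces up to any given order. The commutator of $Y_I$ with a differential operator of order $k$ is a sum of terms $L_{I'}Y_{I'}$, where $|I'|<|I|$ and $L_{I'}$ has order at most $k$. Applying this to $L^2$ and $L$ we get
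\[
|a(Y_Iu,\phi)|\lesssim\sum_{|I'|<|I|}\tn{Y_{I'}u}\,\tn\phi,\qquad\phi\in H_0^{2m},\quad |I|\le m .
\]
Also $\tn{Y_IGh}\lesssim\|h\|_m+t^m\|h\|\lesssim t^m\|h\|$. Induction on $|I|$, using \eqref{cea} with $v=Y_Iu$ and $v_0=Y_IGh$, yields $\|u\|_{m,m}\lesssim\varkappa^{m+1}\|h\|$.

Write $Pu=u-Lv$ as in (E2). Since $L^2Y_Iv=Y_ILu+[L^2,Y_I]v$, another induction, using (E2) with $k=m$, gives $\|v\|_{3m,m}\lesssim\|u\|_{m,m}$. Thus $\|Pu\|_{m,m}\lesssim\varkappa^{m+1}\|h\|$. The norm $\|\cdot\|_{m,m}$ controls the Dirichlet traces in $\prod_{k<m}H^{2m-k-1/2}(\partial\Omega)$, and (E3) completes the proof.
\end{proof}

Fix $\psi\in C_0^\infty(0,\infty)$ supported in $[1,4]$ with $\sum_{j\ge1}\psi(2^j\tau)=1$ for $0<\tau\le1$. Put $\psi_j=\psi(2^jD)$, and let $\pi_j$ be the spectral projection of $D$ for $[2^{-j},\infty)$. Then
\[
\psi_j\pi_j=\psi_j,\qquad \psi_j\pi_{j-3}=0 .
\]
We now give $\cD$ a weaker norm, in which both $F$ and $F^*$ gain as much regularity as we shall need.

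\begin{proposition}\label{prX}
There is a Hilbert norm $|\cdot|$ on $\cD$ with $\|Dx\|\le|x|\lesssim\|x\|$ such that, for $x\in\cD$, $h\in\NN$ and $f\in C^\infty(0,\infty)$,
\begin{gather}
|f(D)x|\lesssim|x|\max_{k\le m+5}\,\sup_{\tau>0}|\tau^kf^{(k)}(\tau)|,\label{X1}\\
\|F^*x\|_{s_*}\lesssim|x|,\qquad \sum_j4^j|\psi_jFh|^2\lesssim\|h\|^2 .\label{X2}
\end{gather}
\end{proposition}

\begin{proof}
With $\langle k\rangle=1+|k|$ put
\[
|x|^2=\|Dx\|^2+\sum_{j\ge1}\sum_{k\in\mathbb Z}4^{\eps j}\langle k\rangle^{-2(m+3)}\|F^*\psi_jD^{ik}x\|_{s_*}^2 .
\]
For $y\in\ran\psi_j$ we have $\|Gy\|_m^2\asymp(Dy,y)\lesssim2^{-j}\|y\|^2$ and $\|Gy\|_{2m}\lesssim\|y\|$. As $F^*y=PGy$, this gives $\|F^*y\|_{s_*}\lesssim2^{-j/d}\|y\|$. Since $\eps<1/d$, we get $|x|\lesssim\|x\|$. The first estimate in \eqref{X2} follows from the terms with $k=0$ by the Cauchy inequality.

Let the maximum in \eqref{X1} be $1$. Expanding a cut-off of $f$ in a Fourier series in $\log\tau$, we get $f(\tau)=\sum_lc_{jl}\tau^{il}$ on $[2^{-j},2^{2-j}]$, with $|c_{jl}|\lesssim\langle l\rangle^{-m-5}$. Now \eqref{X1} follows from Minkowski's inequality and $\langle k+l\rangle\le\langle k\rangle\langle l\rangle$.

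Finally, $F^*(D-\zeta)^{-1}F=X_0-Q(1/\zeta)$. Let $f$ be supported in $[2^{-j},2^{2-j}]$, and insert this identity in the Helffer--Sj\"ostrand formula for $f(D)$ (see \cite{Zw}). We use an almost analytic extension, on the scale $2^{-j}$, whose $\bar\partial$-derivative vanishes to order $m+1$ on $\mathbb R$. The constant $X_0$ contributes nothing, and Lemma \ref{lemQ} gives
\[
\|F^*f(D)Fh\|_{s_*}\lesssim2^{-j-2\eps j}\|f(2^{-j}\,\cdot)\|_{C^{m+2}}\|h\| .
\]
Apply this to $f(D)=\psi_j\psi_lD^{ik}$, which is zero unless $|j-l|\le1$. We obtain $4^l|\psi_lFh|^2\lesssim\|\psi_lFh\|^2+4^{-\eps l}\|h\|^2$, and it remains to sum over $l$.
\end{proof}

Let $\XX$ be the completion of $\cD$ in this norm. Let $\XX^*\subset\cD$ be its dual with respect to the inner product of $\cD$, so that $\|y\|\lesssim|y|_*\le\|D^{-1}y\|$. By duality, \eqref{X1} holds in $\XX^*$ and $F\in[\NN,\XX^*]$. For a fixed $\varphi\in C_0^\infty(0,\infty)$ we have, in both spaces,
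\begin{equation}\label{sq}
\sum_j|\varphi(2^jD)x|^2\lesssim|x|^2,\qquad \Big|\sum_j\varphi(2^jD)x_j\Big|^2\lesssim\sum_j|x_j|^2 .
\end{equation}
The first inequality follows by applying \eqref{X1} to $\sum_j\pm\varphi(2^j\tau)$ and averaging over the signs. The second is dual to the first. In particular, $\sum_j\psi_j=I$ strongly in both spaces.

\subsection{Eigenvalues of the Krein extension}
\begin{lemma}\label{window}
For $t\ge1$ the operator $D^{-1}$ has $O(t^{d-1})$ eigenvalues $\mu$ with $|\mu^{1/2m}-t|\le1$.
\end{lemma}

\begin{proof}
Let $t$ be large and $\lambda=t^{2m}$. It suffices to bound the dimension of the spectral subspace $\mathcal E$ of $D^{-1}$ for $|\mu-\lambda|\le\lambda/(20t)$. We extend functions on $\Omega$ by zero to $\wh\Omega$. Put $E_1=E([0,10\lambda])$ and $E_2=E([\lambda-\lambda/t,\lambda+\lambda/t])$. By H\"ormander's theorem \cite{Ho}, the counting function of $\wh L$ is $c\lambda^p+O(t^{d-1})$. So $E_1$ has rank $O(t^d)$ and $E_2$ has rank $O(t^{d-1})$.

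Let $\phi$ be a normalized eigenfunction of $\wh L$ with eigenvalue $\mu\le10\lambda$. Localize $\phi$ in charts that flatten $\partial\Omega$ and expand it in Fourier series. The operator $t^{-2m}(L-\mu)$ is semiclassically elliptic at frequencies $|\xi|\ge Ct$, uniformly in $\mu$. Hence these frequencies contribute $O(t^{-\infty})$ in $H^{2m}$; see \cite{Zw}. The Cauchy data on $\partial\Omega$ of the remaining terms lie in a space of dimension $O(t^{d-1})$ that does not depend on $\phi$. Now $P\phi=\mu^{-1}PL\phi$, and $PL$ vanishes on $H_0^{2m}$. Thus all the vectors $P\phi$ are within $O(t^{-\infty})$ of a subspace $\NN'\subset\NN$ of dimension $O(t^{d-1})$. It follows that
\begin{equation}\label{few}
\|E_1w\|\le t^{-2}\|w\|,\qquad w\in\NN\ominus\NN'.
\end{equation}

For $x\in\mathcal E$ put $u=Gx\in H_0^{2m}$, $w=F^*x$ and $g=(I-\lambda D)x$. Then
\[
(\wh L-\lambda)u=g-\lambda w,\qquad\|g\|\le\|x\|/(10t).
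\]
Impose the $O(t^{d-1})$ linear conditions $E_2u=E_2w=0$, $w\perp\NN'$. We show that they force $x=0$. Let $y=w+\lambda(\wh L-\lambda)^{-1}w$, the inverse being taken on $\ker E_2$. By \eqref{few}, $\|y-w\|\le(\frac19+\frac1t)\|w\|\le\frac12\|w\|$. Moreover,
\[
(g-\lambda w,y)=((\wh L-\lambda)u,y)=(\wh Lu,w)=(x,w)=0 .
\]
Hence $\lambda\|w\|\le3\|g\|$. Since $E_2u=0$, we conclude that
\[
\|x\|=\|\wh Lu\|\le(1+t)\|(\wh L-\lambda)u\|\le8t\|g\|\le\tfrac45\|x\| .\qedhere
\]
\end{proof}

\subsection{Finite-dimensional models}
In the rest of the paper we assume \eqref{LR}. Fix $j\ge1$ and put $R=2^j$, $t=R^{1/2m}$. For a polynomial $b(z)=\sum b_kz^k$ with coefficients in $\NN^{s_*}$ put
\[
\Phi_jb=-\sum_kD^{-k-1}\pi_jFb_k,\quad S_0b=\frac{b-b(0)}z,\quad [b]=\sum_kR^k\|b_k\|_{s_*}.
\]
Then, for every scalar polynomial $q$,
\begin{equation}\label{int}
D\Phi_jb+\pi_jFb(0)=\Phi_jS_0b,\qquad \Phi_j(qb)=q(D^{-1})\Phi_jb .
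\end{equation}
All constants below are independent of $j$.

\begin{lemma}\label{control}
There are integers $n=O(t^{d-1})$ and $\ell=O(t)$, polynomials $\beta_1,\dots,\beta_n$ of degree at most $\ell$, and a linear map
\[
\omega:\ran\pi_j\to\operatorname{span}\{z^k\beta_l:\ k\le\ell,\ l\le n\}
\]
such that $\Phi_j\omega=I$ and $[\omega x]\le e^{Ct}\|x\|$.
\end{lemma}

\begin{proof}
Let $x\in\ran\pi_j$. By the dual form of \eqref{LR}, $x$ has an extension $\wh x$ to $\wh\Omega$ with $E([0,2R])\wh x=0$ and $\|\wh x\|\le e^{Ct}\|x\|$. Write $(\wh L^{-k}\wh x)|_\Omega=x_k+b_k$ with $x_k\in\cD$ and $b_k\in\NN$. Then
\[
x_0=x,\qquad b_0=0,\qquad x_{k+1}=Dx_k+Fb_k,
\]
and $\|x_k\|+\|b_k\|_{2m}\le e^{Ct}(2R)^{-k}\|x\|$, with a larger $C$. For $b=\sum_{k<\ell}b_kz^k$ we get $x-\Phi_jb=D^{-\ell}\pi_jx_\ell$. This has norm at most $\|x\|/2$ for a suitable $\ell$ with $t\le\ell=O(t)$. By iteration, every $x\in\ran\pi_j$ equals $\Phi_jb$ for some $b$ with $\deg b\le\ell$ and $[b]\le e^{Ct}\|x\|$.

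Order an orthonormal eigenbasis of $D^{-1}$ in $\ran\pi_j$ by the size of the eigenvalues. Split it into $n$ groups by taking every $n$-th vector. By Lemma \ref{window} we can choose $n=O(t^{d-1})$ so that, within a group, the $2m$-th roots of the eigenvalues are at distance at least $1$ from each other. The eigenvalues $\mu_0<\dots<\mu_a$ of a group then satisfy $a\le t$ and $|\mu_i-\mu_k|\ge|i-k|^{2m}$. Hence their Lagrange interpolation polynomials $q_i=\sum_kq_{ik}z^k$ satisfy
\[
\sum_kR^k|q_{ik}|\le\frac{(2R)^a}{(i!\,(a-i)!)^{2m}}\le\Big(\frac{(4t)^a}{a!}\Big)^{2m}\le e^{8mt}.
\]
By the first part of the proof choose $\beta_l$, with $[\beta_l]\le e^{Ct}$, such that $\Phi_j\beta_l$ is the sum of the vectors of the $l$-th group. Let $\omega$ send the $i$-th vector of this group to $q_i\beta_l$. Then $\Phi_j\omega=I$ by \eqref{int}, and the bound on $\omega$ follows.
\end{proof}

\begin{proposition}\label{blocks}
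Let $|\cdot|$ be the norm of either $\XX$ or $\XX^*$. There are an $S_0$-invariant space $\cT_j$ of polynomials with $\dim\cT_j\lesssim2^{jp}$, a Hilbert norm $\|\cdot\|_{\cT_j}$ on it, and a linear map $\Psi_j:\ran\psi_j\to\cT_j$ such that
\begin{gather}
\|S_0b\|_{\cT_j}\le2^{4-j}\|b\|_{\cT_j},\qquad |\Phi_jb|\le\|b\|_{\cT_j},\label{b1}\\
\|b(0)\|_{s_*}\le4^{-j}\|b\|_{\cT_j},\qquad|\pi_{j-3}\Phi_jb|\le4^{-j}\|b\|_{\cT_j},\label{b2}\\
\Phi_j\Psi_jx=x,\qquad\|\Psi_jx\|_{\cT_j}\lesssim|x| .\label{b3}
\end{gather}
\end{proposition}

\begin{proof}
On all polynomials define
\[
\|b\|_{\cT_j}^2=\sum_{k\ge0}\Big(\frac R{16}\Big)^{2k}\Big(|\Phi_jS_0^kb|^2+R^4\|b_k\|_{s_*}^2+R^4|\pi_{j-3}\Phi_jS_0^kb|^2\Big).
\]
Then \eqref{b1} and \eqref{b2} hold. On $\ran\pi_j$ we have $R^{-1}\|x\|\lesssim|x|\lesssim R\|x\|$, and therefore $\|b\|_{\cT_j}\lesssim R^4[b]$.

For $x\in\ran\psi_j$ put $\Psi_jx=z^\nu\omega D^\nu x$, with a delay $\nu$ to be chosen. By \eqref{int}, $\Phi_jS_0^k\Psi_jx=D^kx$ for $k\le\nu$. Since $\pi_{j-3}x=0$,
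\[
\|\Psi_jx\|_{\cT_j}^2=\sum_{k<\nu}(R/16)^{2k}|D^kx|^2+(R/16)^{2\nu}\|\omega D^\nu x\|_{\cT_j}^2 .
\]
By \eqref{X1}, $|D^kx|\lesssim(1+k)^{m+5}(8/R)^k|x|$. So the sum is $O(|x|^2)$ uniformly in $\nu$. As $\|D^\nu x\|\le(4/R)^\nu\|x\|$, the last term is at most $(4^{-\nu}e^{Ct}|x|)^2$. Hence \eqref{b3} holds with some $\nu=O(t)$.

Let $\cT_j$ be spanned by the polynomials $z^k\beta_l$, $k\le\nu+\ell$, and $S_0^k\beta_l$, $k\le\ell$. It is $S_0$-invariant and contains $\ran\Psi_j$. Its dimension is $O(nt)=O(R^p)$.
\end{proof}

\section{A boundary triplet with entire Weyl function}
\begin{theorem}\label{thT}
Let \eqref{LR} hold. Then there exist $X\in[\NN,\NN^{s_*}]$ and an isometry $K:\ell^2\to\NN\subset\HH$ such that, with $T=T_X$:

{\rm(i)} $T$ is bounded from $\HH$ to $H^{s_*}(\Omega)$, and $\sigma(T)=\{0\}$;

{\rm(ii)} $K^*T^kK=0$ for all $k\ge1$;

{\rm(iii)} $\|Ka\|_s^2\lesssim\sum_{k\geq1}k^{2s/(d-1)}|a_k|^2$ for $0\le s\le s_*$.
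\end{theorem}

\begin{proof}
\emph{Step 1. Graded spaces.} A graded space is an orthogonal sum $\cT=\bigoplus_{j\ge1}\cT_j$ of finite-dimensional spaces. Let $\cT^+$ be the subspace with squared norm $\sum4^j\|b^{(j)}\|^2$; it is compactly embedded in $\cT$. We call an operator into $\cT$ \emph{smoothing} if it is bounded into $\cT^+$. We call an operator between graded spaces \emph{tame} if it and its adjoint are bounded both between the spaces and between the $+$ spaces. The largest of these norms is the tame norm.

Let $\cA$ be the class of block matrices $Y=(Y_{ij})$ with
\[
\|Y\|_\cA=\sum_{l\in\mathbb Z}2^{|l|}\sup_{i-j=l}\|Y_{ij}\|<\infty .
\]
This norm is submultiplicative and dominates the tame norm. It is preserved by taking adjoints and is not increased by triangular truncation. Lower triangular means $Y_{ij}=0$ for $i<j$.

\emph{Step 2. Two models.} Apply Proposition \ref{blocks} with the norm of $\XX$, and let $\cT=\bigoplus\cT_j$. Let $S_0$ act in each summand, and put
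\[
\Phi b=\sum_j\Phi_jb^{(j)},\qquad Vb=\sum_jb^{(j)}(0),\qquad \Psi x=(\Psi_j\psi_jx)_{j\ge1}.
\]
Split $\Phi_j$ into $(\pi_j-\pi_{j-3})\Phi_j$ and $\pi_{j-3}\Phi_j$. Then \eqref{sq} and \eqref{b1}--\eqref{b3} show that
\[
\Phi\in[\cT,\XX],\quad V\in[\cT,\NN^{s_*}],\quad V^*\in[\NN,\cT^+],\quad\Psi\in[\XX,\cT],\quad\Phi\Psi=I .
\]
The norm of $\XX^*$ gives in the same way $\wt\cT$, $\wt S_0$, $\wt\Phi$, $\wt V$, $\wt\Psi$. We regard $\wt\Phi^*$ as an operator from $\XX$ to $\wt\cT$, with left inverse $\wt\Psi^*$.

The matrices $\Psi\Phi$, $\wt\Phi^*\Phi$ and $\wt V^*V$ belong to $\cA$. Indeed, their entries are bounded. For $|i-j|\ge3$ they are $O(4^{-\max(i,j)})$, by \eqref{b2} and because $\Phi_j$ and $\wt\Phi_j$ take values in $\ran\pi_j$.

\emph{Step 3. Embedding the models in $\NN$.} Grade $\cK=\ell^2$ by consecutive blocks of $\lceil2^{jp}\rceil$ coordinates. Grade $\NN$ by consecutive blocks $\NN_j$ of $\lceil C_02^{jp}\rceil$ eigenvectors of $\Lambda$. Since $s_*/(d-1)=1/p$, (E3) gives
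\begin{equation}\label{plus}
\NN^+=\NN^{s_*},\qquad \cK^+=\Big\{a:\ \sum k^{2/p}|a_k|^2<\infty\Big\}.
\end{equation}
Let $\NN_j'$ consist of those $h\in\NN_j$ for which
\[
\pi_jFh=0,\qquad h\perp V\cT_i+\wt V\wt\cT_i\quad(i\le j).
\]
These are $O(2^{jp})$ conditions, with a constant independent of $C_0$. So for large $C_0$ there are isometries
\[
J_1:\cT\to\NN,\qquad J_2:\wt\cT\to\NN,\qquad J_3:\cK\to\NN
\]
with mutually orthogonal ranges, each mapping the $j$-th block into $\NN_j'$. They are tame. The $(i,j)$ entries of $J_k^*V$ and $J_k^*\wt V$ vanish for $i\ge j$ and are $O(4^{-j})$ otherwise. Hence these matrices belong to $\cA$.

Multiply $\Phi,V,\wt\Phi,\wt V$ by a small $\delta>0$, and $\Psi,\wt\Psi$ by $\delta^{-1}$, keeping the notation. We look for lower triangular $\Xi,\wt\Xi\in\cA$ such that the operators
\[
W=V+J_1+J_2\Xi,\qquad\wt W=\wt V+J_2+J_1\wt\Xi
\]
satisfy
\begin{equation}\label{orth}
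\wt\Phi^*\Phi+\wt W^*W=0 .
\end{equation}
Let $\Xi$ and $\wt\Xi^*$ be the lower and the strictly upper triangular parts of an unknown $Y\in\cA$. Then \eqref{orth} reads
\[
Y+\wt V^*J_2\Xi+\wt\Xi^*J_1^*V=-\big(\wt\Phi^*\Phi+\wt V^*V+\wt V^*J_1+J_2^*V\big).
\]
For small $\delta$ a Neumann series gives a solution with $\|Y\|_\cA=O(\delta)$.

The row $\mathbf W=(W,\wt W)$ differs from the isometry $(J_1,J_2)$ by $O(\delta)$ in the tame norm. Hence, for small $\delta$, the left inverses $W^\dagger=(W^*W)^{-1}W^*$ and $\wt W^\dagger=(\wt W^*\wt W)^{-1}\wt W^*$ are tame. So is the orthoprojector $\Pi=\mathbf W(\mathbf W^*\mathbf W)^{-1}\mathbf W^*$, and $\Pi J_3=O(\delta)$ in the tame norm. Therefore
\[
K=(I-\Pi)J_3(I-J_3^*\Pi J_3)^{-1/2}
\]
is a tame isometry with
\begin{equation}\label{KW}
W^*K=0,\qquad\wt W^*K=0 .
\end{equation}
Statement (iii) follows from \eqref{plus} by interpolation.

\emph{Step 4. Triangular operators.} Put
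\[
S=S_0+\Psi(D\Phi+FW-\Phi S_0),\qquad \wt S=\wt S_0+\wt\Psi(D\wt\Phi+F\wt W-\wt\Phi\wt S_0).
\]
Then
\begin{equation}\label{syl}
D\Phi+FW=\Phi S,\qquad\wt\Phi^*D+\wt W^*F^*=\wt S^*\wt\Phi^* .
\end{equation}
Let $b\in\cT_j$. Since $\Xi$ is lower triangular, $(W-V)b\in\bigoplus_{i\ge j}\NN_i'\subset\ker\pi_jF$. By \eqref{int}, the vector $(D\Phi+FW-\Phi S_0)b$ is annihilated by $\pi_j$, hence by all $\psi_i$ with $i\le j$. So $S$ is lower triangular, and its diagonal blocks are those of $S_0$, which are nilpotent. Looking at the first non-zero component of an eigenvector, we see that $S$ has no non-zero eigenvalues. The same holds for $\wt S$.

The operators $S_0$, $\wt S_0^*$, $F^*:\XX\to\NN$, $\Psi D$ and $\Psi F$ are smoothing, by \eqref{b1}, \eqref{X2}, \eqref{sq} and \eqref{b3}. Since $\wt\Phi^*=(\wt\Phi^*\Phi)\Psi$, so are $\wt\Phi^*D$ and $\wt\Phi^*F$. Hence
\[
\wt S^*=\wt S_0^*+(\wt\Phi^*D+\wt W^*F^*-\wt S_0^*\wt\Phi^*)\wt\Psi^*
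\]
is smoothing too. In particular it is compact, so it has no non-zero eigenvalues either.

\emph{Step 5. The operator $X$.} Define operators into and on $\XX\oplus\NN$ by
\begin{gather*}
Ub=(\Phi b,Wb),\qquad U'(x,h)=\wt\Phi^*x+\wt W^*h,\\
\Sigma(x,h)=(I-\Psi\Phi)S_0W^\dagger h+\Psi(Dx+Fh).
\end{gather*}
The operator $\Sigma:\XX\oplus\NN\to\cT$ is smoothing, and
\begin{equation}\label{sig}
U'U=0,\qquad\Sigma U=S,\qquad\Phi\Sigma(x,h)=Dx+Fh .
\end{equation}
Let $Z=-\wt\Psi^*\wt W^*\in[\NN,\XX]$, so that $x=Zh$ whenever $U'(x,h)=0$. Put
\begin{gather*}
X_1h=W\Sigma(Zh,h)-F^*Zh,\qquad X_2=\wt S^*\wt W^*-\wt\Phi^*F-\wt W^*X_1,\\
X=X_1+(\wt W^\dagger)^*X_2 .
\end{gather*}
All terms are smoothing, so $X\in[\NN,\NN^{s_*}]$ by \eqref{plus}. The matrices $T=T_X$ and $T_{X_1}$ act boundedly in $\XX\oplus\NN\supset\HH$. We claim that
\begin{equation}\label{key}
U'T=\wt S^*U',\qquad T=U\Sigma\ \text{ on }\ker U' .
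\end{equation}
The first identity follows from \eqref{syl} and $\wt W^*X=\wt S^*\wt W^*-\wt\Phi^*F$. Let $f=(x,h)\in\ker U'$. Then $T_{X_1}f=U\Sigma f$, by \eqref{sig} and the definition of $X_1$. Consequently
\[
0=U'T_{X_1}f=\wt S^*\wt\Phi^*x+\wt\Phi^*Fh+\wt W^*X_1h=-X_2h .
\]
Thus $Tf=T_{X_1}f$, which proves \eqref{key}.

\emph{Step 6. Conclusion.} The operator $T=G+(X-X_0)P$ is bounded from $\HH$ to $H^{s_*}$, hence compact in $\HH$. Let $Tf=\tau f$ with $\tau\ne0$. Then $\wt S^*U'f=\tau U'f$, so $U'f=0$. By \eqref{key}, $f=Ub$ with $b=\tau^{-1}\Sigma f$. Now $Sb=\Sigma f=\tau b$, so $b=0$ and $f=0$. This proves (i).

By \eqref{KW}, $\ran K\subset\ker U'$. Since also $\ran U\subset\ker U'$, \eqref{key} gives $\ran T^kK\subset\ran U$ for $k\ge1$. The $\NN$-component of a vector in $\ran U$ lies in $\ran W$, which is orthogonal to $\ran K$. This proves (ii).
\end{proof}

For $f\in\dom A^*$ put
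\[
\wt\Gamma_0f=f-TA^*f,\qquad\wt\Gamma_0^\top f=f-T^*A^*f,\qquad\wt\Gamma_1f=\wt\Gamma_1^\top f=PA^*f .
\]
Both pairs $(\wt\Gamma_0,\wt\Gamma_1)$ and $(\wt\Gamma_0^\top,\wt\Gamma_1^\top)$ map $\dom A^*$ onto $\NN\oplus\NN$, and
\[
(A^*f,g)-(f,A^*g)=(\wt\Gamma_1f,\wt\Gamma_0^\top g)-(\wt\Gamma_0f,\wt\Gamma_1^\top g).
\]
So they form a boundary triplet for the dual pair $\{A,A\}$ in the sense of \cite{MM,HMM}. Its Weyl function $\wt M(z)=zP(I-zT)^{-1}\!\upharpoonright\NN$ is entire, and
\[
K^*\wt M(z)K=zI,\qquad z\in\bC .
\]

\begin{corollary}\label{corT}
Let $\Theta$ be a closed operator in $\ell^2$. Let $\wt A$ be the proper extension of $A$ defined by the boundary conditions
\begin{equation}\label{bc}
\wt\Gamma_0f=Ka,\quad K^*\wt\Gamma_1f=\Theta a\qquad\text{for some }a\in\dom\Theta .
\end{equation}
Then $\dom\wt A\subset H^{s_*}(\Omega)+K\dom\Theta$ and $\sigma(\wt A)=\sigma(\Theta)$. With $R(z)=(I-zT)^{-1}$ one has
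\begin{equation}\label{res}
(\wt A-z)^{-1}=TR(z)+R(z)K(\Theta-z)^{-1}K^*R(z),\qquad z\in\rho(\Theta).
\end{equation}
In particular, $K^*(\wt A-z)^{-1}K=(\Theta-z)^{-1}$. The same holds if $\ell^2$ is replaced by a subspace $\bC^n$, $n\ge0$, and $K$ by its restriction.
\end{corollary}

\begin{proof}
The inclusion for the domain follows from $f=TA^*f+Ka$. Given $z\in\bC$, $g\in\HH$ and $a$, the equations $(A^*-z)f=g$, $\wt\Gamma_0f=Ka$ have the unique solution $f=R(z)(Tg+Ka)$. For this solution $A^*f=R(z)(g+zKa)$. Since $K^*R(z)K=I$, the second condition in \eqref{bc} becomes
\[
(\Theta-z)a=K^*R(z)g .
\]
The operator $K^*R(z)$ is surjective and $R(z)K$ is injective. All the assertions follow.
\end{proof}

\section{Extensions with prescribed spectrum}
We can now show that for $s\le s_*$ the restriction found in Theorem \ref{thW} is the only one.

\begin{theorem}\label{thS}
Let $d\ge2$ and let \eqref{LR} hold, as it does when $L$ has order two or constant coefficients. Let $0<s\le s_*$. Let $(z_k)$ be a sequence of complex numbers, infinite, finite or empty, with repetitions allowed. Then the following are equivalent:

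{\rm(i)} there is a proper extension $\wt A$ of $A$ with $\rho(\wt A)\ne\emptyset$ and $\dom\wt A\subset H^s(\Omega)$ whose spectrum, counted with algebraic multiplicities, is $(z_k)$;

{\rm(ii)} $\#\{k:|z_k|\le r\}=O(r^{(d-1)/s})$ as $r\to\infty$.

\noindent If moreover $d>m$, then for an arbitrary $s>0$ Weyl's law holds for all proper extensions with non-empty resolvent set and domain in $H^s(\Omega)$ if and only if $s>s_*$.
\end{theorem}

\begin{proof}
Theorem \ref{thW}(ii) shows that (i) implies (ii). Assume (ii), and order the sequence by increasing modulus. Then $1+|z_k|\gtrsim k^{s/(d-1)}$. Apply Corollary \ref{corT} to $\Theta=\operatorname{diag}(z_k)$, acting in $\ell^2$ or in $\bC^n$. By Theorem \ref{thT}(iii), $K\dom\Theta\subset H^s$, so $\dom\wt A\subset H^s$. By \eqref{res}, the poles of the resolvent of $\wt A$ are simple, and its residues have the same ranks as those of $(\Theta-z)^{-1}$. This proves (i). The last assertion follows by combining this equivalence with Theorem \ref{thW}(i).
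\end{proof}

We return to the functions \eqref{1.1}. For boundedly invertible $K$, the germ of such a function at a real point determines $A$ up to unitary equivalence \cite[Theorem 3.9]{HMM}. For isometric $K$ the germ at $0$ carries no information about $A$.

\begin{corollary}\label{corG}
Let \eqref{LR} hold, let $M(\cdot)$ be the Weyl function \eqref{M}, and let $\mathcal H$ be a separable Hilbert space. The germs at $0$ of the functions $K_1^*(B-M(z))^{-1}K_1$, where $B\in[\NN]$ and $K_1:\mathcal H\to\NN$ is an isometry, are exactly the holomorphic $[\mathcal H]$-valued germs of the form $zI+O(z^2)$.
\end{corollary}

\begin{proof}
Necessity follows from \eqref{schur}. Let $M_1(z)=zI+O(z^2)$, and write $zM_1(z)^{-1}=I-\sum_{k\ge1}c_kz^k$ with $\|c_k\|\le\varrho^k$. On $\ell^2(\mathcal H)$, identified with $\ell^2$, define the bounded operator
\[
Y(h_1,h_2,\dots)=\Big(\sum_k(2\varrho)^{1-k}c_kh_k,\ 2\varrho h_1,\ 2\varrho h_2,\dots\Big).
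\]
If $\iota$ is the embedding of $\mathcal H$ as the first coordinate, then $z\iota^*(I-zY)^{-1}\iota=M_1(z)$ near $0$. The operator $T+KYK^*$ is of the form \eqref{block}; let $B$ be its boundary operator. Since $K^*(I-zT)^{-1}K=I$, the resolvent identity and \eqref{schur} give $K^*(B-M(z))^{-1}K=z(I-zY)^{-1}$. Take $K_1=K\iota$.
\end{proof}

\begin{example}
Let $L=-\Delta$ in a smooth bounded plane domain $\Omega$, so that $s_*=1$. There are boundary value problems with domain of definition in $H^1(\Omega)$ whose spectrum is $i\mathbb Z$, or the Dirichlet spectrum of any other bounded plane domain, or any finite set, or empty. On the other hand, every problem with non-empty resolvent set and domain of definition in $H^s(\Omega)$ for some $s>1$ satisfies $N(r)\sim|\Omega|r/4\pi$. In $\mathbb R^3$ the critical space is $H^{4/3}$.
\end{example}

\begin{remark}
(i) The operator $T$ of Theorem \ref{thT} satisfies $s_k(T-G)=O(k^{-1/p})$. So $o$ cannot be replaced by $O$ in Lemma \ref{basic}, even for perturbations produced by boundary conditions.

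(ii) The extensions in Theorem \ref{thS} have the stated regularity, but we make no claim about the regularity of their adjoints.

(iii) The equivalence in Theorem \ref{thS} holds for all orders. The restriction $d>m$, which is void for second order expressions, enters only through Lemma \ref{basic}. We do not know whether Theorem \ref{thW}(i) remains true for $2\le d\le m$.
\end{remark}

\end{document}
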